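\documentclass[preprint]{imsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Rem}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\MM{\mathbb{M}}\def\NN{\mathsf{N}}\def\1{\mathbf{1}}\def\eps{\varepsilon}
\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}\def\cB{\mathcal{B}}\def\cM{\mathcal{M}}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\begin{frontmatter}
\title{Critical random difference equations with stationary coefficients: recurrence, transience and a freezing transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\runtitle{Critical RDE's with stationary coefficients}

\begin{abstract}
We study the equation $X_n=M_nX_{n-1}+Q_n$ in the critical case when the coefficients are stationary and ergodic rather than independent. Under a Maxwell--Woodroofe condition on $\log M$, we prove recurrence whenever $\E\log_+^2Q<\infty$ and show that no weaker condition on the law of $Q$ suffices. We also obtain a unique invariant Radon kernel and an almost sure law for occupation times. Long-range correlations produce a new phase transition. If $\log M$ is Gaussian with spectral density $f(\lambda)\sim c|\lambda|$ and the $Q_n$ are independent with tail index $\alpha$, then $(X_n)$ is recurrent for $c(\alpha\wedge1)^2>1$ and transient for $c(\alpha\wedge1)^2<1$. For fractional Gaussian noise with Hurst index $H$, the critical moment of $\log_+Q$ has order $1/H$.
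\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

Let $(M_n,Q_n)_{n\in\Z}$ be a stationary ergodic sequence in $(0,\infty)\times\R_+$ with generic member $(M,Q)$, where $\R_+:=[0,\infty)$, and assume throughout that $\P(Q=0)<1$. This article concerns the random difference equation (RDE)
\begin{equation}\label{eq:RDE}
X_n\ :=\ M_nX_{n-1}+Q_n,\quad n\ge1 .
\end{equation}
We write $X_n^x$ if $X_0=x\ge0$ and call $(X_n)_{n\ge0}$ an \emph{RDE-sequence}. It is \emph{recurrent} if $\liminf_nX_n^x<\infty$ a.s.\ and \emph{transient} if $X_n^x\to\infty$ a.s. One of these alternatives always holds, the same for all $x$ (Lemma \ref{lem:01}).

Off criticality, dependence between the coefficients does not affect the answer. If $\E\log M<0$ and $\E\log_+Q<\infty$, the sequence is attracted by a stationary solution, see Brandt \cite{Brandt} and Bougerol and Picard \cite{BP}. If $\E\log M>0$, it grows exponentially.

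In the \emph{critical case} $\E\log M=0$, on the other hand, the theory has been built for i.i.d.\ coefficients. Babillot, Bougerol and \'Elie \cite{BBE} proved null-recurrence, uniqueness of the invariant Radon measure and a limit theorem for occupation times when $\log M$ is nondegenerate and $|\log M|$, $\log_+Q$ have moments of order $2+\eps$. Alsmeyer and Iksanov \cite{AI} replaced these moments with Spitzer's condition and bounds on the conditional tail of $\log Q$, and they discussed whether the marginal laws of $M$ and $Q$ can decide recurrence. For i.i.d.\ matrices, recurrence and uniqueness have been obtained in \cite{BPP,ABP1,ABP2}. The standard route to recurrence goes back to \'Elie \cite{Elie}: the descending ladder epochs of $\log(M_1\cdots M_n)$ cut the coefficients into i.i.d.\ contracting blocks.

For dependent coefficients these blocks are neither independent nor stationary. Moreover, the ladder epochs have density zero, so the ergodic theorem gives no information about them. We know of no general recurrence theorem in this setting, except where regeneration restores i.i.d.\ blocks, as it does in the Markovian environments of \cite{AB}. Our aim is to supply such theorems, for short as well as long memory, and to locate the point where recurrence breaks down.

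\vspace{.1cm}
We work on the canonical space $\Omega$ with shift $\theta$. Define $(S_n)_{n\in\Z}$ by $S_0:=0$ and $S_n-S_{n-1}:=\log M_n$, and put
$$ m_n:=-\min_{0\le k\le n}S_k,\qquad \cF_n:=\sigma\big((M_k,Q_k):k>n\big),\qquad \cM:=\sigma(M_k:k\in\Z). $$
Our short memory assumption is the condition of Maxwell and Woodroofe \cite{MW}, taken in reversed time:
\begin{equation}\label{eq:MW}
\E\log^2M<\infty\quad\text{and}\quad\sum_{n\ge1}n^{-3/2}\,\|\E(S_n|\cF_n)\|_2<\infty .
\end{equation}
It implies $\E\log M=0$ and the existence of the following limit, which we require to be positive:
\begin{equation}\label{eq:v}
v^2\ :=\ \lim_{n\to\infty}n^{-1}\,\E S_n^2\ >\ 0 .
\end{equation}

As $(X_n)_{n\ge0}$ is not Markovian, invariance is defined through the map $T(\omega,x):=(\theta\omega,M_1x+Q_1)$. An \emph{invariant Radon kernel} is an $\cF_0$-measurable family $(\nu_\omega)$ of Radon measures on $\R_+$ such that $\P(d\omega)\nu_\omega(dx)$ is a nonzero $T$-invariant measure on $\cF_0\otimes\cB$, where $\cB$ is the Borel $\sigma$-field. In the i.i.d.\ case, every invariant Radon measure is such a kernel.

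\begin{Theorem}\label{thm:1}
Suppose \eqref{eq:MW}, \eqref{eq:v} and $\E\log_+^2Q<\infty$. Then:
\begin{itemize}
\item[(a)] The RDE-sequence is recurrent.
\item[(b)] Up to a constant factor there is exactly one invariant Radon kernel. It can be normalized by
\begin{equation}\label{eq:norm}
\E\int\log\Big(1+\frac{Q_1}{M_1x}\Big)\,\nu_\omega(dx)\ =\ 1,
\end{equation}
and its mean $\nu:=\E\nu_\omega$ has infinite mass.
\item[(c)] For all $x\ge0$ and every continuity point $t>0$ of $t\mapsto\nu([0,t])\in[0,\infty]$,
$$ \lim_{n\to\infty}\frac1{m_n}\sum_{k=1}^n\1_{\{X_k^x\le t\}}\ =\ \nu([0,t])\quad\text{a.s.} $$
If this limit is finite, as is always the case when $Q$ is bounded away from $0$, then $n^{-1/2}\sum_{k=1}^n\1_{\{X_k^x\le t\}}$ converges in law to $v\,\nu([0,t])\,|N|$ with $N$ standard normal.
\end{itemize}
\end{Theorem}

\begin{Rem}\rm
The series in \eqref{eq:MW} converges if $\sum_nn^{-1/2}\|\E(\log M_1|\cF_n)\|_2<\infty$. For centered $\log M$, this covers strongly mixing coefficients with $\log M\in L^p$, $p>2$, and $\sum_nn^{-1/2}\alpha(n)^{1/2-1/p}<\infty$. It also covers coefficients read along an orbit of the doubling map, with $\log M$ H\"older and $Q$ merely measurable. No mixing is required of $(Q_n)$. For i.i.d.\ coefficients, the theorem permits $\eps=0$ in the moment condition of \cite{BBE}, whatever the joint law of $(M,Q)$.
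\end{Rem}

By the next result, $\E\log_+^2Q<\infty$ is necessary and sufficient for the marginal laws to force recurrence within the class \eqref{eq:MW}, \eqref{eq:v}. Its second part shows that an invariance principle for $(S_n)$ is not enough and that the direction of time in \eqref{eq:MW} matters.

\begin{Theorem}\label{thm:2}
\begin{itemize}
\item[(a)] Prescribe any law of $M$ with $\E\log M=0$ and $0<\E\log^2M<\infty$, and any law of $Q$ with $\E\log_+^2Q=\infty$. Then some stationary ergodic sequence with these marginals and i.i.d.\ $M_n$ satisfies \eqref{eq:MW} and \eqref{eq:v} and has a transient RDE-sequence.
\item[(b)] There is a transient RDE-sequence with $Q=1$ for which the $\log M_n$ are nondegenerate, stationary, ergodic martingale differences with values in $\{-1,0,1\}$.
\end{itemize}
\end{Theorem}

We turn to long memory. A centered stationary Gaussian sequence $(G_n)$ has spectral density $f$ if $\E G_0G_n=\int_{-\pi}^\pi e^{in\lambda}f(\lambda)\,d\lambda$. We say that $\log M$ has a \emph{Gaussian component with spectral density $f$} if $(\log M_n)$ has the law of the sum of such a sequence and an arbitrary sequence independent of it.

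\begin{Theorem}\label{thm:3}
Let $0<p\le1$.
\begin{itemize}
\item[(a)] Suppose that $\inf_{n\ge0}S_n=-\infty$ a.s., that $\E(Q_1^p|\cM)$ is bounded, and that $\log M$ has a Gaussian component whose spectral density satisfies
$$ \liminf_{\lambda\to0}f(\lambda)/|\lambda|\ >\ p^{-2}. $$
Then the RDE-sequence is recurrent.
\item[(b)] Suppose that $(\log M_n)$ is centered Gaussian with
$$ \limsup_{n\to\infty}\,\Var S_n/\log n\ <\ 4p^{-2}, $$
and that the $Q_n$ are i.i.d.\ and independent of $\cM$. If $p<1$, suppose also that $\liminf_{t\to\infty}t^p\,\P(Q>t)>0$. Then the RDE-sequence is transient, and in fact $\liminf_n\log X_n/\log n>0$ a.s.
\end{itemize}
\end{Theorem}

The two bounds match.

\begin{Cor}\label{cor}
Let $(\log M_n)$ be centered Gaussian with spectral density $f$, and let the $Q_n$ be i.i.d.\ and independent of $\cM$. Suppose that the limits
$$ c:=\lim_{\lambda\to0}\frac{f(\lambda)}{|\lambda|}\in[0,\infty]\quad\text{and}\quad\alpha:=\lim_{t\to\infty}\frac{-\log\P(Q>t)}{\log t}\in(0,\infty] $$
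exist. Then the RDE-sequence is recurrent if $c(\alpha\wedge1)^2>1$ and transient if $c(\alpha\wedge1)^2<1$.
\end{Cor}

In particular, if $0<c<\infty$, then $X_n=M_n^\beta X_{n-1}+1$ is critical for every $\beta>0$, yet it passes from transience to recurrence at $\beta=c^{-1/2}$. This is the freezing point of the log-correlated field $(S_n)$. We leave the boundary case $c(\alpha\wedge1)^2=1$ open.

When $S_n$ has polynomial fluctuations, much heavier tails of $Q$ are admissible. The last theorem uses a conditional tail bound of the kind introduced in \cite{AI}.

\begin{Theorem}\label{thm:4}
Suppose that $\inf_{n\ge0}S_n=-\infty$ a.s.\ and that $\log M$ has a Gaussian component with $f(\lambda)\ge c|\lambda|^{1-2H}$ on $[-\pi,\pi]$, for some $c>0$ and $H\in(0,1)$. If $\P(\log Q_1>t|\cM)\le\overline F(t)$ a.s.\ for all $t\ge0$ and a survival function $\overline F$ with
$$ \int_0^\infty\overline F(t)^H\,dt\ <\ \infty, $$
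then the RDE-sequence is recurrent.
\end{Theorem}

\begin{Rem}\rm
Let $\log M$ be fractional Gaussian noise with Hurst index $H$, and let the $Q_n$ be i.i.d.\ and independent of $\cM$. Then Theorem \ref{thm:4} gives recurrence if $\E\log_+^pQ<\infty$ for some $p>1/H$. The exponent is optimal. Indeed, suppose $\P(\log Q>t)\ge t^{-p}$ for large $t$, and let $H<a<1/p$. By the Borel--Cantelli lemma, $\max_{k\le n}\log Q_k>n^a$ eventually, whereas $\max_{k\le n}|S_k|=o(n^a)$. Hence $X_n\to\infty$.
\end{Rem}

\begin{Rem}\rm
The recurrence statements carry over to stationary ergodic Lipschitz maps $\Psi_n$ of a metric space, in particular to signed coefficients. The distance of the iterates from a base point $o$ is dominated by \eqref{eq:RDE}, with $M_n$ a Lipschitz constant of $\Psi_n$ and $Q_n=1\vee d(\Psi_n(o),o)$.
\end{Rem}

All of these results are proved in Section \ref{sec:proofs}. The main step for Theorem \ref{thm:1} is that the coefficients seen from a ladder epoch have an absolutely continuous stationary law (Sections \ref{sec:stop} and \ref{sec:ladder}). Theorems \ref{thm:3} and \ref{thm:4} rest on localization estimates which hold uniformly over an arbitrary added potential (Sections \ref{sec:freeze} and \ref{sec:gap}).

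\section{Background and prerequisites}\label{sec:pre}

The letter $C$ denotes finite constants which may change from line to line. With $q:=Q_1/M_1$, iteration of \eqref{eq:RDE} gives
\begin{equation}\label{eq:XZ}
X_n^x=e^{S_n}(x+Z_n),\qquad Z_n:=\sum_{k=1}^ne^{-S_k}Q_k=\sum_{k=0}^{n-1}e^{-S_k}\,q\circ\theta^k .
\end{equation}

\begin{Lemma}\label{lem:01}
The event $\{X_n^x\to\infty\}$ a.s.\ does not depend on $x$ and has probability $0$ or $1$.
\end{Lemma}

\begin{proof}
By ergodicity, $Z_n>0$ eventually. So \eqref{eq:XZ} shows that $X_n^x/X_n^y$ is eventually bounded for all $x,y\ge0$. Since $X_{n+1}^x(\omega)=X_n^y(\theta\omega)$ with $y=X_1^x(\omega)$, the event is shift-invariant.
\end{proof}

We use the following theorem of Peligrad and Utev \cite[Thm.~1.1]{PU}, applied to the reversed sequence. Under \eqref{eq:MW}, the limit $v^2$ exists, the variables $n^{-1}\max_{0\le k\le n}S_{-k}^2$ are uniformly integrable, and $(n^{-1/2}S_{-\lfloor nt\rfloor})_{0\le t\le1}$ converges weakly to a Brownian motion with variance $v^2$. By stationarity, the same holds for the forward sums. Put
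$$ d_l\ :=\ \E(S_{-2^l}|\cF_0),\quad l\ge0 . $$

\begin{Lemma}\label{lem:PU}
Under \eqref{eq:MW} and \eqref{eq:v}:
\begin{itemize}
\item[(a)] $n^{-1/2}m_n\to v|N|$ in law, $\E m_n^2\sim v^2n$, and $\inf_{n\ge0}S_n=\inf_{n\ge0}S_{-n}=-\infty$ a.s.
\item[(b)] $\sum_l2^{-l/2}\|d_l\|_2<\infty$.
\item[(c)] $Z_n\to\infty$ a.s. Hence the ratio of any two nonnegative solutions of \eqref{eq:RDE}, started at any times, tends to $1$.
\end{itemize}
\end{Lemma}

\begin{proof}
Part (a) is immediate from the quoted theorem.

The numbers $a_n:=\|\E(S_{-n}|\cF_0)\|_2=\|\E(S_n|\cF_n)\|_2$ are subadditive. Thus $a_{2^l}\le2^{1-l}\sum_{n\le2^l}a_n$, and (b) follows from \eqref{eq:MW}.

The event $\{Z_\infty<\infty\}$ is invariant. If it had probability one, then $0<Z_\infty\circ\theta^n\le e^{S_n}Z_\infty$ would make the negative parts of the $S_n$ tight, contrary to the central limit theorem. The last claim follows from \eqref{eq:XZ}, as in the proof of local contractivity in \cite{AI}.
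\end{proof}

We also need Hopf's ratio ergodic theorem \cite[Sect.~3.3]{Krengel}. Let $T$ preserve a $\sigma$-finite measure $\MM$, and let $\phi,\phi_0\ge0$ be integrable with $\sum_k\phi_0\circ T^k=\infty$ a.e. Then $\sum_{k\le n}\phi\circ T^k/\sum_{k\le n}\phi_0\circ T^k$ converges a.e.\ to a function $\chi$ with $\MM(\chi\phi_0)=\MM(\phi)$.

Finally, we record three standard Gaussian facts; see \cite{Ledoux} for the last two. Here $\xi$ is a standard Gaussian vector.
\begin{itemize}
\item[(G1)] (Cameron--Martin formula) If $(U,W_1,\ldots,W_n)$ is centered Gaussian and $F\ge0$, then $\E[e^UF((W_j)_j)]=e^{\Var U/2}\,\E F((W_j+\E UW_j)_j)$.
\item[(G2)] (Logarithmic Sobolev inequality) For smooth $F>0$, evaluated at $\xi$, $\E F\log F-\E F\log\E F\le\frac12\E(|\nabla F|^2/F)$.
\item[(G3)] (Concentration) If $F$ is $a$-Lipschitz, then $\E e^{s(F(\xi)-\E F(\xi))}\le e^{s^2a^2/2}$ for all real $s$. In particular, the maximum of $k$ such centered variables has mean at most $a\sqrt{2\log k}$.
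\end{itemize}

\section{A stopping lemma}\label{sec:stop}

The assumptions of Theorem \ref{thm:1} are in force in this section and the next. For $y>0$ put
$$ \sigma(y):=\inf\{n\ge1:S_n\le-y\},\quad\zeta_y:=\big(\theta^{\sigma(y)-1}\omega,\ y+S_{\sigma(y)-1}\big),\quad Y_y:=e^{-y}Z_{\sigma(y)} . $$
We regard $\zeta_y$ as an element of $\Omega\times(0,\infty)$ with the $\sigma$-field $\cF_0\otimes\cB$. It thus records the height above $-y$ just before the passage, and the coefficients from the passage onwards. Define finite measures on $\Omega\times(0,\infty)$ by
$$ \mu_L(d\omega,dy)\ :=\ 2^{-L}\,y\,\1_{\{y\le m_{2^L}\}}\,\P(d\omega)\,dy,\quad L\ge0 . $$
By Lemma \ref{lem:PU}(a), their masses $|\mu_L|$ converge to $v^2/2$.

\begin{Prop}\label{prop:TV}
\begin{itemize}
\item[(a)] The images $\pi_L$ of $\mu_L$ under $(\omega,y)\mapsto\zeta_y(\omega)$ converge in total variation to a measure $\pi$ of mass $v^2/2$.
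\item[(b)] $\lim_{K\to\infty}\limsup_{L\to\infty}\mu_L(Y_y>K)=0$.
\end{itemize}
\end{Prop}

The proof looks backwards from the passage time. This duality between records and persistence is familiar for processes with stationary increments, see \cite{AGP,BR}. The weight $y$ imitates the harmonic function of a walk killed at zero, as in the constructions by martingale approximation in \cite{DW,GLP}.

On $\Omega\times\R$ consider the finite measure $\NN(d\omega,du):=\1_{\{0\le u<S_{-1}\}}\P(d\omega)\,du$, and put
$$ h_j:=S_{-j}-u,\qquad\tau:=\inf\{j\ge1:h_j\le0\}. $$
Each $h_j$ is $\NN$-integrable, and $\tau<\infty$ a.e. For $j\ge1$ and measurable $F\ge0$,
\begin{equation}\label{eq:dual}
\NN\big[F(\theta^{-j}\omega,h_j);\,\tau>j\big]\ =\ \E\int_0^\infty F(\omega,y)\1_{\{\sigma(y)=j\}}\,dy .
\end{equation}
To see this, substitute $\omega'=\theta^{-j}\omega$ and $y=h_j$. Then $y+S_i(\omega')=h_{j-i}$, so the conditions $h_0\le0$ and $h_1,\ldots,h_j>0$ say that $y>0$ and $\sigma(y)(\omega')=j$. Summation over $j$ yields
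\begin{equation}\label{eq:Green}
\NN\sum_{1\le j<\tau}F(\theta^{-j}\omega,h_j)\ =\ \E\int_0^\infty F(\omega,y)\,dy .
\end{equation}

Adjoin independent fair bits $\iota_0,\iota_1,\ldots$ to this space and put
$$ t_l:=1+\sum_{i<l}\iota_i2^i,\qquad\Gamma_l:=t_l+2^l\Z . $$
The grids $\Gamma_l$ decrease, and a given integer lies in $\Gamma_l$ with probability $2^{-l}$. The first positive point $t_l$ of $\Gamma_l$ is uniform on $\{1,\ldots,2^l\}$, and $t_l\uparrow\infty$ a.s. Let $\cG_j$ be generated by $\cF_{-j}$, $u$ and the bits, and put
$$ \widetilde\mu_L:=h_{t_L}\1_{\{\tau>t_L\}}\,\NN,\qquad\widetilde\zeta:=(\theta^{-1}\omega,h_1),\qquad\widetilde Y_L:=\sum_{j=1}^{t_L}e^{-h_j}\,q\circ\theta^{-j}. $$
Then $\widetilde\zeta$ is $\cG_1$-measurable and $\widetilde Y_L$ is $\cG_{t_L}$-measurable. By \eqref{eq:XZ} and \eqref{eq:dual},
\begin{equation}\label{eq:same}
(\widetilde\zeta,\widetilde Y_L)\text{ under }\widetilde\mu_L\text{ has the same distribution as }(\zeta_y,Y_y)\text{ under }\mu_L .
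\end{equation}

The next lemma replaces the optional stopping theorem. Dyadic blocking is the usual way to exploit \eqref{eq:MW}, see \cite{PU}. The random position of the grids allows us to integrate the errors exactly with the help of \eqref{eq:Green}.

\begin{Lemma}\label{lem:stop}
There are $\eps_k\to0$ such that, for all $L>k$ and $A\in\cG_{t_k}$,
$$ \widetilde\mu_L\big[e^{-(\widetilde Y_L-\widetilde Y_k)};A\big]\ \ge\ \widetilde\mu_k(A)-\eps_k . $$
\end{Lemma}

\begin{proof}
Attach to each $(M_n,Q_n)$ a standard exponential variable $E_n$, independently of everything else, and enlarge $\cF_n$ and $\cG_j$ accordingly. The event $A$ does not depend on the $E_n$. The density of $\NN$ is $\cG_1$-measurable, so for $j\ge1$
\begin{equation}\label{eq:drift}
\NN(h_{j+2^l}-h_j\,|\,\cG_j)\ =\ d_l\circ\theta^{-j}.
\end{equation}

\emph{Step 1: an integrable majorant.} Put
$$ \eta:=\log_+q+E_1\in L^2,\qquad B_l:=\max_{1\le j\le2^l}\big(\eta\circ\theta^{-j}+|S_{-j}|\big), $$
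and note that $\|B_l\|_2+\|m_{2^l}\|_2\le C2^{l/2}$. Let $\Xi:=\Xi_1+\Xi_2+\Xi_3$, where
\begin{gather*}
\Xi_1:=\sum_{1\le j<\tau}h_j\1_{\{h_j\le\eta\circ\theta^{-j}\}},\qquad\Xi_2:=\sum_{l\ge0}|d_l|\circ\theta^{-t_l}\,\1_{\{\tau>t_l\}},\\
\Xi_3:=\sum_{l\ge0}\ \sum_{i\in\Gamma_l,\,1\le i<\tau}|d_l|\circ\theta^{-i-2^l}\,\1_{\{h_i\le B_l\circ\theta^{-i}\}} .
\end{gather*}
Averaging over the bits and using \eqref{eq:dual} and \eqref{eq:Green}, we find
$$ \NN\,\Xi\ =\ \tfrac12\E\eta^2+\sum_{l\ge0}2^{-l}\Big(\E\big[|d_l|\,m_{2^l}\big]+\E\big[B_l\,|d_l|\circ\theta^{-2^l}\big]\Big). $$
This is finite by the Cauchy--Schwarz inequality and Lemma \ref{lem:PU}(b). Hence $\eps_k:=\NN[\Xi;\tau>t_k]\to0$.

\emph{Step 2: stopping.} We work on $A':=A\cap\{\tau>t_k\}$. Let
$$ \rho:=\inf\{j>t_k:h_j\le\eta\circ\theta^{-j}\}\ \le\ \tau . $$
For $0\le l\le L$, let $\rho_l$ be the first point of $\Gamma_l$ which is at least $\rho\wedge t_L$. Let $s_l:=t_{l\vee k}$, the first point of $\Gamma_l$ which is at least $t_k$. All of these are bounded stopping times, and $\rho_0=\rho\wedge t_L$, $s_0=t_k$, $\rho_L=s_L=t_L$. If $\rho_0\le s_l$, then $\rho_l=s_l$ and $\rho_{l+1}=s_{l+1}$. Telescoping the differences $h_{\rho_l}-h_{s_l}$ therefore gives
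\begin{equation}\label{eq:tele}
h_{\rho_0}-h_{t_k}\ =\ \sum_{l<L}\1_{\{\rho_0>s_l\}}\Big((h_{s_{l+1}}-h_{s_l})-(h_{\rho_{l+1}}-h_{\rho_l})\Big).
\end{equation}
Here $s_{l+1}-s_l$ equals $0$ or $2^l$ according as $s_l\in\Gamma_{l+1}$ or not, and the same holds for $\rho_{l+1}-\rho_l$. Also $A'\cap\{\rho_0>s_l\}\in\cG_{s_l}\subset\cG_{\rho_l}$. When integrating \eqref{eq:tele} over $A'$, we may thus use \eqref{eq:drift} to replace each nontrivial increment with $d_l\circ\theta^{-s_l}$ or $d_l\circ\theta^{-\rho_l}$, respectively.

Terms of the first kind occur only for $l\ge k$ and on $\{\tau>t_l\}$, so their sum is bounded in modulus by $\Xi_2$.

If a term of the second kind occurs, then $\rho_l\notin\Gamma_{l+1}$, whence $\rho_0\ne t_L$ and $\rho_0=\rho$. The point $i:=\rho_l-2^l\in\Gamma_l$ then satisfies $1\le s_l\le i<\rho\le\tau$ and
$$ h_i\ \le\ \eta\circ\theta^{-\rho}+|h_\rho-h_i|\ \le\ B_l\circ\theta^{-i}. $$
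So the sum of these terms is bounded in modulus by $\Xi_3$.

Finally, $h_\rho\le\Xi_1$, since $h_\rho\le0$ if $\rho=\tau$. Altogether,
$$ \widetilde\mu_k(A)\ =\ \NN[h_{t_k};A']\ \le\ \NN[h_{t_L};A',\rho>t_L]+\eps_k . $$

\emph{Step 3: integrating out the $E_n$.} On $A'$, the event $\{\rho>t_L\}$ implies $\tau>t_L$. Its conditional probability given everything except the $E_n$ is
$$ \prod_{t_k<j\le t_L}\big(1-e^{-h_j}(q\vee1)\circ\theta^{-j}\big)^+\ \le\ e^{-(\widetilde Y_L-\widetilde Y_k)}. $$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:TV}]
By \eqref{eq:same} and the lemma, $\pi_L(B)\ge\pi_k(B)-\eps_k$ for all measurable $B$ and $L>k$. As the total masses converge, $(\pi_L)$ is a Cauchy sequence in total variation, which is (a). The choice $A=\{\widetilde Y_k\le K\}$ gives
$$ \mu_L(Y_y\le2K)+e^{-K}|\mu_L|\ \ge\ \mu_k(Y_y\le K)-\eps_k . $$
Letting $L$, then $K$, and then $k$ tend to infinity proves (b).
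\end{proof}

\section{The embedded ladder sequence}\label{sec:ladder}

Indexed by levels instead of times, $(Y_y)$ solves a contractive RDE. Namely, with
$$ \Phi(\omega,h):=\zeta_{h+1}(\omega),\qquad R(\omega,h):=e^{-h-1}\big(Z_{\sigma(h+1)}-Z_1\big), $$
both of which are $\cF_0\otimes\cB$-measurable, the definitions give
\begin{equation}\label{eq:ladder}
\zeta_{y+1}=\Phi(\zeta_y),\qquad Y_{y+1}=e^{-1}Y_y+R(\zeta_y).
\end{equation}
Proposition \ref{prop:TV} provides a stationary version of \eqref{eq:ladder}, which takes the place of \'Elie's ladder chain.

\begin{Prop}\label{prop:M}
There is an infinite $T$-invariant measure $\MM$ on $(\Omega\times\R_+,\cF_0\otimes\cB)$ with the following properties:
\begin{itemize}
\item[(a)] $\MM(A\times\R_+)=0$ whenever $\P(A)=0$.
\item[(b)] $\int\log(1+q(\omega)/x)\,\MM(d\omega,dx)=1$.
\item[(c)] Let $\psi\ge0$ be bounded and $\cF_0$-measurable, and let $t>0$ be a continuity point of $F(t):=\MM(\psi\otimes\1_{[0,t]})\in[0,\infty]$. Then a.s., for all $x\ge0$,
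$$ A_n(x,t):=\frac1{m_n}\sum_{k=1}^n\psi\circ\theta^k\,\1_{\{X_k^x\le t\}}\ \longrightarrow\ F(t). $$
\end{itemize}
\end{Prop}

\begin{proof}
\emph{Step 1: a stationary version.} The variation distance between $\mu_L$ and its translate by $n$ in the variable $y$ is at most $2n\,2^{-L}\E m_{2^L}$, which tends to $0$ as $L\to\infty$. Hence $\pi$ is $\Phi$-invariant. Its first marginal is absolutely continuous with respect to $\P$ on $\cF_0$, because this holds for every $\pi_L$.

Let $(\zeta_i^*)_{i\in\Z}$ be stationary under a probability $\P^*$, with marginal law $\pi/|\pi|$ and $\zeta_{i+1}^*=\Phi(\zeta_i^*)$. By \eqref{eq:ladder}, $\sum_{i=0}^{n-1}e^{i+1-n}R(\Phi^i\zeta_y)\le Y_{y+n}$, so that for all $n$
$$ \pi\Big(\sum_{i=0}^{n-1}e^{i+1-n}R\circ\Phi^i>K\Big)\ \le\ \limsup_{L\to\infty}\mu_L(Y_y>K). $$
By Proposition \ref{prop:TV}(b), $Y_i^*:=\sum_{j\ge1}e^{1-j}R(\zeta_{i-j}^*)$ is therefore a.s.\ finite. The pairs $(\zeta_i^*,Y_i^*)$ form a stationary solution of \eqref{eq:ladder}.

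\emph{Step 2: the measure.} Write $\zeta_0^*=(\omega,h)$ and $n_i:=\sigma(h+i)$, so that $n_0=1$ and $\zeta_i^*=\zeta_{h+i}(\omega)$ for $i\ge0$. The sequence
$$ X_n^*\ :=\ e^{S_n}\big(e^hY_0^*+Z_n-Z_1\big),\quad n\ge1, $$
solves \eqref{eq:RDE}, and induction on $i$ shows that
\begin{equation}\label{eq:XY}
e^{-S_{n_i}}X_{n_i}^*\ =\ e^{h+i}\,Y_i^* .
\end{equation}
Thus $Y_i^*>0$ for large $i$, and by stationarity for all $i$. Relation \eqref{eq:XY} also shows that the block $(\theta^n\omega,X_n^*)_{n_i\le n\le n_{i+1}}$ is a fixed function of $(\zeta_i^*,Y_i^*)$. These blocks therefore form a stationary sequence.

For $\cF_0\otimes\cB$-measurable $\phi\ge0$ define
$$ \MM(\phi)\ :=\ \E^*\sum_{n_0\le n<n_1}\phi(\theta^n\omega,X_n^*). $$
Replacing $\phi$ with $\phi\circ T$ exchanges the term $n=n_0$ for the term $n=n_1$. These have the same law, so $\MM$ is $T$-invariant. Property (a) follows from the absolute continuity of the law of $\omega$.

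We have $n_i\le n<n_{i+1}$ if and only if $h+i\le m_n<h+i+1$. Birkhoff's theorem for the nonnegative block sums therefore gives
\begin{equation}\label{eq:Birk}
\frac1{m_n}\sum_{k=1}^n\phi(\theta^k\omega,X_k^*)\to\Lambda(\phi)\quad\P^*\text{-a.s.},\qquad\E^*\Lambda(\phi)=\MM(\phi)\in[0,\infty].
\end{equation}
Since $m_n=o(n)$ a.s., the choice $\phi=1$ shows that $\MM$ is infinite. For $\phi=\log(1+q/x)$, the $k$th summand equals $\log(e^{-S_{k+1}}X_{k+1}^*)-\log(e^{-S_k}X_k^*)$. By \eqref{eq:XY}, the first $i$ blocks sum to $i+\log Y_i^*-\log Y_0^*$. So $\Lambda(\phi)=1$, which is (b).

\emph{Step 3: return to $\P$.} Consider
$$ \overline A(t):=\lim_{t'\downarrow t}\limsup_{n\to\infty}A_n(x,t'),\qquad\underline A(t):=\lim_{t'\downarrow t}\liminf_{n\to\infty}A_n(x,t'). $$
By Lemma \ref{lem:PU}(c), these $\cF_0$-measurable variables do not change when $(X_n^x)$ is replaced with any other nonnegative solution. As $m_n\circ\theta=m_{n+1}+S_1$ for large $n$, they are shift-invariant and hence $\P$-a.s.\ constant. By absolute continuity, they take the same constant values $\P^*$-a.s., where they may be computed from $(X_n^*)$. Taking expectations in \eqref{eq:Birk}, we obtain $F(t)\le\underline A(t)\le\overline A(t)\le F(t')$ whenever $t<t'$. For $t''<t<t'$, all limit points of $A_n(x,t)$ thus lie in $[F(t''),F(t')]$, and (c) follows.
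\end{proof}

\section{A freezing threshold}\label{sec:freeze}

If $Q=1$, then $1/X_n^0$ is the mass of the site $n$ under the Gibbs measure on $\{1,\ldots,n\}$ with weights $e^{-S_k}$. Recurrence is thus a question about atoms of Gibbs measures. For log-correlated fields, atoms at low temperature were predicted in \cite{CLD} and established, with much finer information, in \cite{AZ,MRV,GN,BH}. Those results assume two-sided control of the covariance. We have only one-sided bounds and must allow an arbitrary added potential, so we give direct arguments which do not locate the maximum of the field.

Let $(b_i(t))_{i\in\Z,\,t\ge0}$ be the centered Gaussian field with
$$ \E\,b_i(s)b_j(t)\ =\ \int_0^{s\wedge t}\big(1-|i-j|e^{-u}\big)^+\,du . $$
This is a version of the cone construction of Bacry and Muzy \cite{BM}. Each $b_i$ is a Brownian motion.

\begin{Prop}\label{prop:freeze}
Let $\gamma>\sqrt2$ and $\delta>0$. There is $\kappa>0$ such that, for every $n$, all sufficiently large $t$ (depending on $n$) and all $a\in\R^n$, the probability vector $g$ proportional to $w_i:=e^{a_i+\gamma b_i(t)}$, $1\le i\le n$, satisfies
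$$ \P\big(\max\nolimits_ig_i\le\kappa\big)\ \le\ \delta . $$
\end{Prop}

\begin{proof}
Let $J$ be sampled from $g$, given the field. We show that if $g$ has little mass near $J$, then $b_J$ starts with a slope larger than $\sqrt2$ and keeps such a slope up to scale $\log n$, where this is improbable.

Fix $\sqrt2<\beta<\beta'<\gamma$, and then $\varrho>1$ and $\eps>0$ with $\varrho^2+2\eps<\beta^2/2$. Constants depend on these parameters only. For large $r$ put $r_{-1}:=0$ and $r_k:=r\varrho^k$, $k\ge0$. Choose $K\ge0$ with $r_K\ge\log n$, and let $t\ge r_{K+2}$. Define
$$ B_k(i):=\{1\le j\le n:|j-i|\le e^{r_k}\},\qquad D_k(i):=\frac{b_i(r_k)-b_i(r_{k-1})}{r_k-r_{k-1}}, $$
and the events
$$ A_*(i):=\big\{g(B_1(i))\le e^{-\gamma\sqrt r}\big\},\qquad A_k(i):=\big\{g(B_{k+2}(i)\setminus B_k(i))\le e^{-\eps r_k}\big\}. $$
For $k\le K+2$ we have $\Var D_k(i)\le C/r_k$ and
\begin{equation}\label{eq:cov}
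\E\,D_k(i)b_j(t)\ =\ \frac1{r_k-r_{k-1}}\int_{r_{k-1}}^{r_k}\big(1-|i-j|e^{-u}\big)^+du .
\end{equation}
This number lies in $[0,1]$, equals $1$ for $j=i$ and vanishes for $j\notin B_k(i)$. When (G1) is applied with a variable $U$, the weights become $w_j':=w_je^{c_j}$ with $c_j:=\gamma\,\E Ub_j(t)$. We write $g'$ for their normalization.

\emph{Step 1: for $l\in\{0,1\}$,}
\begin{equation}\label{eq:s1}
\P\big(A_*(J),\,D_l(J)\le\beta'\big)\ \le\ Ce^{-(\gamma-\beta')\sqrt r}.
\end{equation}
Fix $i$ and take $U=U_i:=-\sqrt rD_l(i)$. Then $c_j\ge-\gamma\sqrt r$, with equality for $j=i$, and $c_j=0$ off $B_1(i)$. If $g'(B_1(i))\le e^{-\gamma\sqrt r}$, it follows that $\sum_jw_j\le2\sum_jw_j'$, and so $g_i'\le2e^{-\gamma\sqrt r}g_i$. By (G1), the left side of \eqref{eq:s1} is at most
$$ e^{\beta'\sqrt r}\sum_i\E\big[e^{U_i}g_i\1_{A_*(i)}\big]\ \le\ Ce^{(\beta'-\gamma)\sqrt r}\sum_i\E g_i . $$

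\emph{Step 2: for $0\le k\le K$,}
\begin{equation}\label{eq:s2}
\P\big(b_J(r_k)\ge\beta r_k,\,A_k(J)^c\big)\ \le\ 3e^{-\eps r_k}.
\end{equation}
Put $y_i:=g(B_{k+2}(i)\setminus B_k(i))/g(B_k(i)^c)$, with $0/0:=0$. Then
$$ g(B_{k+2}(i)\setminus B_k(i))\ \le\ y_i\ \le\ g(B_{k+2}(i)), $$
and hence $\sum_iy_i\le3e^{r_{k+2}}$. Moreover, $y_i$ is a function of $(w_j)_{j\notin B_k(i)}$ and therefore independent of $b_i(r_k)$. So the left side of \eqref{eq:s2} is at most
$$ \sum_i\P(b_i(r_k)\ge\beta r_k)\,\P(y_i>e^{-\eps r_k})\ \le\ 3e^{(-\beta^2/2+\eps+\varrho^2)r_k}. $$

\emph{Step 3: for $0\le k\le K$,}
\begin{equation}\label{eq:s3}
\P\big(A_k(J),\,D_{k+2}(J)<D_{k+1}(J)-r_k^{-1/4}\big)\ \le\ C\exp(-r_k^{1/4}).
\end{equation}
Take $U_i:=\sqrt{r_k}\,(D_{k+1}(i)-D_{k+2}(i))$. Then $c_i=0$, $c_j=0$ off $B_{k+2}(i)$, and $|c_j|\le\gamma\sqrt{r_k}\le\eps r_k$ for all $j$. For $j\in B_k(i)$, the covariances \eqref{eq:cov} with indices $k+1$ and $k+2$ are both within $C/r_k$ of $1$, so $|c_j|\le1$. If $g'(B_{k+2}(i)\setminus B_k(i))\le e^{-\eps r_k}$, it follows that $\sum_jw_j\le(e+1)\sum_jw_j'$, and so $g_i'\le4g_i$. Now \eqref{eq:s3} follows from (G1) as in Step 1.

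\emph{Step 4: conclusion.} Let $r$ be so large that $\sum_{k\ge0}r_k^{-1/4}<\beta'-\beta$. Suppose that $A_*(J)$ occurs but none of the events in \eqref{eq:s1}--\eqref{eq:s3}. Then $D_0(J),D_1(J)>\beta'$. If $D_0(J),\ldots,D_{k+1}(J)\ge\beta$, then $b_J(r_k)\ge\beta r_k$, so $A_k(J)$ occurs, and so $D_{k+2}(J)\ge D_{k+1}(J)-r_k^{-1/4}$. By induction, all these slopes are at least $\beta$, and $b_J(r_K)\ge\beta r_K$. But
$$ \P\big(\max\nolimits_ib_i(r_K)\ge\beta r_K\big)\ \le\ ne^{-\beta^2r_K/2}\ \le\ e^{-(\beta^2/2-1)r}. $$
Adding up the bounds, we get $\P(A_*(J))\le\delta$ for an $r$ which does not depend on $n$ or $a$. Finally, $A_*(J)$ occurs whenever $\max_ig_i\le\kappa:=\frac13e^{-\gamma\sqrt r-\varrho r}$.
\end{proof}

On the other side of the threshold, an upper bound on the variance suffices.

\begin{Prop}\label{prop:deloc}
Let $(W_i)_{i\in\Z}$ be centered Gaussian with stationary increments, $W_0=0$ and $\limsup_n\Var W_n/\log n<4$. Then there is $\eps>0$ such that a.s., for all large powers $n$ of $2$,
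$$ \sum_{i=1}^ne^{W_i}\ \ge\ n^\eps\max_{1\le i\le2n}e^{W_i}. $$
\end{Prop}

\begin{proof}
Choose $a<1$ with $\Var W_i\le4a\log(|i|+1)+C$, and $\beta>1$ with $\beta^2a<1$. For a small $\delta\in(0,1)$ put $I:=\{i:|i|\le n^{1+\delta}\}$ and $V_i:=W_i-|i|/n$. Let $g$ and $g^\infty$ be the probability vectors proportional to $e^{\beta V_i}$ on $I$ and on $\Z$, respectively.

Stationarity of the increments gives $\E g_{i+1}^\infty\ge e^{-2\beta/n}\E g_i^\infty$. As these numbers sum to $1$, we get $\E g_i^\infty\le2\beta/n$. Since $V_0=0$, we also have $g_i\le g_i^\infty+\sum_{j\notin I}e^{\beta V_j}$, and the last sum has mean $o(1/n)$. Thus $\E g_i\le C/n$.

Write $W_i=\langle x_i,\xi\rangle$ for $i\in I$, with $\xi$ standard Gaussian. Then $\nabla g_i=\beta g_i(x_i-\sum_jg_jx_j)$. Put $\Ent g:=-\sum_ig_i\log g_i$. Applying (G2) to each $g_i$ and summing, we obtain
$$ \log\frac nC-\E\Ent g\ \le\ \frac{\beta^2}4\,\E\sum_{i,j}g_ig_j|x_i-x_j|^2\ \le\ \beta^2a(1+\delta)\log n+C . $$
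On the other hand, Jensen's inequality and the definition of $g$ give
$$ \log\sum_{i\in I}e^{V_i}\ge\sum_ig_iV_i+\Ent g,\qquad\max_{i\in I}V_i\le\frac1\beta\log\sum_{i\in I}e^{\beta V_i}=\sum_ig_iV_i+\frac{\Ent g}\beta . $$
Hence there is $\eps_1>0$, the same for all small $\delta$, such that for large $n$
$$ \E\log\sum_{i\in I}e^{W_i}\ \ge\ \E\max_{1\le i\le2n}W_i+\eps_1\log n . $$

Cover $I$ by at most $3n^\delta$ intervals $B$ of $n$ integers. The variables $\log\sum_{i\in B}e^{W_i}$ have a common mean, and they are $C\sqrt{\log n}$-Lipschitz functions of a standard Gaussian vector. By (G3), for large $n$,
$$ \E\log\sum_{i\in I}e^{W_i}\ \le\ \E\log\sum_{i=1}^ne^{W_i}+C\sqrt\delta\,\log n, $$
with $C$ independent of $\delta$. Fix $\delta$ small enough. Then $\log\sum_{i=1}^ne^{W_i}-\max_{1\le i\le2n}W_i$ has mean at least $2\eps\log n$ for some $\eps>0$. By (G3) again, it is smaller than $\eps\log n$ with probability at most $n^{-\eps'}$ for some $\eps'>0$. The Borel--Cantelli lemma completes the proof.
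\end{proof}

\section{A gap lemma}\label{sec:gap}

For Theorem \ref{thm:4} we need to know how fast $S$ rises from its minimum. The argument resembles the isolation lemma of \cite{MVV}. Let $J=J_n$ be the first minimizer of $S$ on $\{1,\ldots,n\}$. For integers $r\ge1$ put
$$ \Delta_r\ :=\ \min\{S_j-S_J:1\le j\le n,\ 2r\le|j-J|<4r\},\qquad\min\emptyset:=\infty . $$

\begin{Lemma}\label{lem:gap}
If $\log M$ has a Gaussian component as in Theorem \ref{thm:4}, then $\P(\Delta_r\le t)\le Ctr^{-H}$ for all $n,r\ge1$ and $t>0$.
\end{Lemma}

\begin{proof}
Partition $\Z$ into intervals of $r$ integers. For such an interval $B$, let $B'$ and $B''$ be the unions of the three and the nine intervals centered at $B$. The function $\psi(i):=(1-\operatorname{dist}(i,B)/r)^+$ equals $1$ on $B$ and $0$ off $B'$. The Fourier transform of $\varphi(i):=\psi(i)-\psi(i-1)$ is bounded in modulus by $C\min(r|\lambda|,1/(r|\lambda|))$, so $\int_{-\pi}^\pi|\widehat\varphi|^2/f\le Cr^{-2H}$. By Parseval's identity and the Cauchy--Schwarz inequality, there is $a\ge r^H/C$ with
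$$ a^2\Big(\sum_iz_i\varphi(i)\Big)^2\ \le\ \Var\sum_iz_iG_i $$
for all finitely supported real $(z_i)$. Hence, up to an additive term not depending on $i$, we may realize $S_i$ as $S_i'+aN\psi(i)$, where $N$ is standard normal and independent of $S'$.

Let $J_B$ be the first minimizer of $S$ on $\{1,\ldots,n\}\setminus B'$, if this set is nonempty. It is a function of $S'$. If $\Delta_r\le t$, then for some $B$ meeting $\{1,\ldots,n\}$ we have $J_B=J\in B''$ and
$$ 0\ \le\ \min_{j\in B,\,1\le j\le n}S_j-S_{J_B}\ \le\ t . $$
Given $S'$, the last event confines $N$ to an interval of length $t/a$. Moreover, $J_B\in B''$ implies $J\in B''$, because $J\in B'\cup\{J_B\}$. Therefore
$$ \P(\Delta_r\le t)\ \le\ \frac ta\sum_B\P(J_B\in B'')\ \le\ \frac ta\sum_B\P(J\in B'')\ =\ \frac{9t}a, $$
as claimed.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:1}}
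Let $\MM$ be as in Proposition \ref{prop:M}. Since $\MM(\Omega\times[0,t])>0$ for large $t$ and $m_n\to\infty$, part (c) of that proposition with $\psi=1$ proves (a).

For fixed $t$, the events $A_{n,K}:=\{q\circ\theta^n>1/K,\ X_n^t\le K\}\in\cF_0$ with integers $n,K\ge1$ cover $\Omega$ up to a null set. By invariance and Proposition \ref{prop:M}(b),
$$ \MM(A_{n,K}\times[0,t])\ \le\ \MM(\{q>1/K\}\times[0,K])\ <\ \infty . $$
So $\MM(\,\cdot\times[0,t])$ is $\sigma$-finite and absolutely continuous with respect to $\P$. Disintegration gives $\MM=\P(d\omega)\nu_\omega(dx)$ with Radon measures $\nu_\omega$. This kernel satisfies \eqref{eq:norm}, and $\nu$ is infinite.

To prove uniqueness, let $\MM'$ come from another invariant Radon kernel $(\nu'_\omega)$. Fix a large $t_0$ and put $\psi:=(1+\nu_\omega([0,t_0])+\nu_\omega'([0,t_0]))^{-1}$. Consider the functions $\phi=(\psi\1_A)\otimes\1_{[0,t]}$ with $A\in\cF_0$, $0<t<t_0$ and $\MM(\Omega\times\{t\})=0$. The last requirement excludes only countably many $t$. These functions are integrable for both measures, and one of them, say $\phi_0$, has $\MM(\phi_0)>0$.

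Proposition \ref{prop:M}(c) holds for $\P$-almost all $\omega$ and \emph{all} $x$, hence $\MM'$-a.e. Therefore $\sum_k\phi_0\circ T^k=\infty$ $\MM'$-a.e., and the ratios in Hopf's theorem converge $\MM'$-a.e.\ to $\MM(\phi)/\MM(\phi_0)$. It follows that $\MM'(\phi)=\MM(\phi)\MM'(\phi_0)/\MM(\phi_0)$. So $\MM'$ is a multiple of $\MM$ on $\Omega\times[0,t_0)$, and letting $t_0\to\infty$ proves (b).

The limits in (c) follow from Proposition \ref{prop:M}(c) and Lemma \ref{lem:PU}(a). If $Q\ge c>0$, then $\log(1+q/x)\ge Q_1/X_1^x\ge c/X_1^x$. Invariance and \eqref{eq:norm} then give $\int x^{-1}\nu(dx)\le1/c$, so $\nu([0,t])\le t/c$.\qed

\subsection{Proof of Theorem \ref{thm:2}}
(a) Let the $M_n$ be i.i.d.\ with the given law. Put $C_0:=1+32\,\E\log^2M$ and $p_k:=\P(2^k<\log Q\le2^{k+1})$ for $k\ge1$. Since $\sum_k4^kp_k=\infty$, there are disjoint finite sets $I_1,I_2,\ldots$ of positive integers with $\sum_{k\in I_i}4^kp_k\ge C_0$.

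For each $i$, independently of everything else, partition $\Z$ into intervals by a stationary renewal process as follows. An interval has type $k\in I_i$ with probability proportional to $p_k$, and then length $4^k$ or $4^k+1$ with equal probabilities. This process is aperiodic and hence mixing. Intervals of type $k$ occur with intensity at most $p_k/C_0$.

Scan each interval $(a,b]$ of type $k$ from right to left. Put $b_0:=b$. While $b_j>a$, let $b_{j+1}$ be the largest $n<b_j$ such that $n=a$ or $|S_n-S_{b_j}|>2^{k-2}$, and give the site $b_{j+1}+1$ a mark of type $k$. The $b_j$ are stopping times for the reversed walk, so
$$ \E\sum_j(S_{b_{j+1}}-S_{b_j})^2\ =\ (b-a)\,\E\log^2M . $$
The mean number of marks in the interval is thus at most $C_0$. Consequently, a given site has a mark of type $k$ with probability at most $p_k$.

Let $\kappa_n$ be the largest type of a mark at $n$, and $\kappa_n:=0$ if there is none. Then $\kappa_n<\infty$ a.s.\ and $\P(\kappa_n=k)\le p_k$ for $k\ge1$. Using further i.i.d.\ uniform variables, we can therefore define $Q_n$ with the prescribed law such that $\log Q_n>2^k$ on $\{\kappa_n=k\}$, $k\ge1$.

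The sequence $(M_n,Q_n)$ is a factor of a product of mixing processes, hence ergodic. The marks at $n$ depend on the multipliers only through $M_n,M_{n+1},\ldots$ Thus $\E(S_n|\cF_n)=0$, and \eqref{eq:MW} and \eqref{eq:v} hold.

Every $n$ in an interval of type $k$ has a site $j\le n$ in that interval with a mark of type $k$ and $|S_n-S_j|\le2^{k-1}$. If $j\ge1$, then $X_n\ge Q_je^{S_n-S_j}\ge\exp(2^{k-1})$. Hence $\liminf_n\log X_n\ge2^{\min I_i-1}$ for every $i$, which proves transience.

\vspace{.1cm}
(b) Let $(W_k)_{k\in\Z}$ be a simple random walk with $W_0=0$, and put $\ell_k:=\inf\{j\ge1:W_{k-j}\le W_k\}$. Insert $\lfloor\ell_k^{1/3}\rfloor$ zeros after the $k$th increment of the walk. Since $\P(\ell_k>n)=O(n^{-1/2})$, these pauses have finite mean. The resulting sequence thus has a stationary ergodic version $(\log M_n)$, given by the Kakutani tower. The height of the tower depends only on past steps of the walk. Given the past, the next term is therefore either zero or a fair sign, so the $\log M_n$ are martingale differences.

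At a strict descending ladder epoch $k\ge1$ of the walk we have $\ell_k>k$. Let $k(n)$ be the last such epoch whose pause is complete by time $n$. Then $S_n\ge W_{k(n)}-1$, so $X_n\ge e^{-1}\lfloor k(n)^{1/3}\rfloor\to\infty$ a.s.\qed

\subsection{Proof of Theorem \ref{thm:3}}
(a) Choose $\gamma>\sqrt2$ such that $\gamma^2|\lambda|/2\le p^2f(\lambda)$ near $0$. The function $x\mapsto(1-|x|e^{-u})^+$ is the Fourier transform of $(1-\cos(e^u\lambda))/(\pi e^u\lambda^2)$, and
$$ \int_0^\infty\frac{1-\cos(e^u\lambda)}{\pi e^u\lambda^2}\,du\ =\ \frac1{|\lambda|}\int_{|\lambda|}^\infty\frac{1-\cos s}{\pi s^2}\,ds\ \le\ \min\Big(\frac1{2|\lambda|},\frac2{\pi\lambda^2}\Big). $$
By periodization, for every $t$ the increments of $i\mapsto\gamma b_i(t)$ have a spectral density bounded by
$$ 4\gamma^2\sin^2(\lambda/2)\Big(\frac1{2|\lambda|}+1\Big)\ \le\ p^2f(\lambda)+\frac{s^2}{2\pi}\,4\sin^2(\lambda/2),\quad|\lambda|\le\pi, $$
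where $s$ is a sufficiently large constant. The last term is the spectral density of the increments of i.i.d.\ centered normal variables $N_i$ with variance $s^2$, which we take independent of everything else. Hence, up to an additive term not depending on $i$, the vector $(-pS_i+N_i)_{1\le i\le n}$ has the law of $(a_i+\gamma b_i(t))_{1\le i\le n}$ for a random vector $a$ independent of $b$.

Let $g$ and $\widehat g$ be the probability vectors on $\{1,\ldots,n\}$ proportional to $e^{-pS_i}$ and $e^{-pS_i+N_i}$. By Proposition \ref{prop:freeze}, $1/\max_i\widehat g_i$ is tight as $n$ varies. To remove the $N_i$, note that
$$ \sum_ig_ie^{N_i}\ge\exp\Big(\sum_ig_iN_i\Big),\qquad\E\big(\max_ig_i^2e^{2N_i}\,\big|\,\cM\big)\le e^{2s^2}\max_ig_i, $$
and that $\sum_ig_iN_i$ is centered with variance at most $s^2$. Thus $\max_i\widehat g_i/(\max_ig_i)^{1/2}$ is tight, and so is $1/\max_ig_i$.

Let $J_n$ be the first minimizer of $S$ on $\{1,\ldots,n\}$. Since $p\le1$,
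$$ \E\big((X_{J_n}^0)^p\,\big|\,\cM\big)\ \le\ C\sum_{i=1}^ne^{-p(S_i-S_{J_n})}\ =\ \frac C{\max_ig_i}. $$
Hence $(X_{J_n}^0)_{n\ge1}$ is tight. As $J_n\to\infty$ a.s., transience is impossible, and Lemma \ref{lem:01} gives recurrence.

\vspace{.1cm}
(b) There is $\kappa>0$ with $1-\E e^{-sQ}\ge\kappa s^p$ for $0\le s\le1$. This follows from concavity if $p=1$ and from the tail assumption if $p<1$. Apply Proposition \ref{prop:deloc} to $W=-pS$ and put $z_n:=n^{\eps/(2p)}\max_{1\le i\le2n}e^{-S_i}$. Then a.s., for all large powers $n$ of $2$,
$$ \P(Z_n\le z_n|\cM)\ \le\ \exp\Big(1-\kappa z_n^{-p}\sum_{i=1}^ne^{-pS_i}\Big)\ \le\ \exp\big(1-\kappa n^{\eps/2}\big). $$
By the Borel--Cantelli lemma, eventually $X_k\ge e^{S_k}Z_n\ge n^{\eps/(2p)}$ for all $n\le k\le2n$.\qed

\subsection{Proof of Corollary \ref{cor}}
The formula
$$ \Var S_n\ =\ \int_{-\pi}^\pi\frac{\sin^2(n\lambda/2)}{\sin^2(\lambda/2)}\,f(\lambda)\,d\lambda $$
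gives $\Var S_n/\log n\to4c$. If $c>0$, the invariant event $\{\inf_{n\ge0}S_n=-\infty\}$ therefore has probability at least $1/2$, and thus $1$.

If $c(\alpha\wedge1)^2>1$, apply Theorem \ref{thm:3}(a) with some $p<\alpha\wedge1$ such that $cp^2>1$. If $c(\alpha\wedge1)^2<1$, apply Theorem \ref{thm:3}(b). Take $p=1$ when $\alpha\ge1$, and otherwise some $p\in(\alpha,1)$ with $cp^2<1$.\qed

\subsection{Proof of Theorem \ref{thm:4}}
As in the proof of Theorem \ref{thm:3}(a), it suffices to show that $(X_{J_n}^0)_{n\ge1}$ is tight. Let $r$ run through the powers of $2$, and put
$$ \eta_r:=\max\{\log_+Q_j:1\le j\le n,\ |j-J_n|<4r\}. $$
Since $J_n$ is $\cM$-measurable, $\P(\eta_r>t|\cM)\le\min(1,8r\overline F(t))$. This bound decreases in $t$, and $\Delta_r$ is $\cM$-measurable, so Lemma \ref{lem:gap} yields
$$ \P\big(\eta_r>\Delta_r/2\ \text{ or }\ \Delta_r\le4\log r\big)\ \le\ Cr^{-H}\Big(\int_0^\infty\min(1,8r\overline F(t))\,dt+\log r\Big). $$
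The right side does not depend on $n$. It is summable over $r$, because $\sum_rr^{-H}\min(1,8ry)\le Cy^H$ for $0\le y\le1$.

So, with probability close to $1$ uniformly in $n$, none of these events occurs for $r\ge r_0$, where $r_0$ is a large power of $2$. In that case the at most $4r$ indices $j$ with $2r\le|j-J_n|<4r$ contribute at most $4re^{-\Delta_r/2}\le4/r$ to $X_{J_n}^0=\sum_{j=1}^{J_n}Q_je^{S_{J_n}-S_j}$. Hence $X_{J_n}^0\le4r_0e^{\eta_{r_0}}+8$. The tail bound for $\eta_{r_0}$ is uniform in $n$, which proves tightness.\qed

\begin{thebibliography}{99}

\bibitem{AB} G.~Alsmeyer and F.~Buckmann, \emph{Stability of perpetuities in Markovian environment}, J. Difference Equ. Appl. \textbf{23} (2017).

\bibitem{AI} G.~Alsmeyer and A.~Iksanov, \emph{Recurrence and transience of random difference equations in the critical case}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{59} (2023), 606--620.

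\bibitem{ABP1} R.~Aoun, S.~Brofferio and M.~Peign\'e, \emph{Recurrence of multidimensional affine recursions in the critical case}, arXiv:2408.03853.

\bibitem{ABP2} R.~Aoun, S.~Brofferio and M.~Peign\'e, \emph{Local contraction of stochastic affine recursions of $\R^d$}, arXiv:2611.08806.

\bibitem{AZ} L.-P.~Arguin and O.~Zindy, \emph{Poisson--Dirichlet statistics for the extremes of a log-correlated Gaussian field}, Ann. Appl. Probab. \textbf{24} (2014).

\bibitem{AGP} F.~Aurzada, N.~Guillotin-Plantard and F.~P\`ene, \emph{Persistence probabilities for stationary increment processes}, Stochastic Process. Appl. \textbf{128} (2018).

\bibitem{BBE} M.~Babillot, P.~Bougerol and L.~\'Elie, \emph{The random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case}, Ann. Probab. \textbf{25} (1997), 478--493.

\bibitem{BR} F.~Baccelli and B.~Roy Choudhury, \emph{Genealogies of records of stochastic processes with stationary increments as unimodular trees}, arXiv:2403.05657.

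\bibitem{BM} E.~Bacry and J.~F.~Muzy, \emph{Log-infinitely divisible multifractal processes}, Comm. Math. Phys. \textbf{236} (2003).

\bibitem{BH} F.~Bertacco and M.~Hairer, \emph{Uniqueness of supercritical Gaussian multiplicative chaos}, arXiv:2504.07552.

\bibitem{BP} P.~Bougerol and N.~Picard, \emph{Strict stationarity of generalized autoregressive processes}, Ann. Probab. \textbf{20} (1992).

\bibitem{Brandt} A.~Brandt, \emph{The stochastic equation $Y_{n+1}=A_nY_n+B_n$ with stationary coefficients}, Adv. in Appl. Probab. \textbf{18} (1986).

\bibitem{BPP} S.~Brofferio, M.~Peign\'e and T.~D.~C.~Pham, \emph{On the affine recursion on $\R_+^d$}, arXiv:2003.09380.

\bibitem{CLD} D.~Carpentier and P.~Le Doussal, \emph{Glass transition of a particle in a random potential, front selection in nonlinear renormalization group, and entropic phenomena in Liouville and sinh-Gordon models}, Phys. Rev. E \textbf{63} (2001).

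\bibitem{DW} D.~Denisov and V.~Wachtel, \emph{Random walks in cones}, Ann. Probab. \textbf{43} (2015).

\bibitem{Elie} L.~\'Elie, \emph{Comportement asymptotique du noyau potentiel sur les groupes de Lie}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982).

\bibitem{GN} S.~Ganguly and K.~Nam, \emph{Universality of Poisson--Dirichlet law for log-correlated Gaussian fields via level set statistics}, arXiv:2302.03010.

\bibitem{GLP} I.~Grama, \'E.~Le Page and M.~Peign\'e, \emph{Conditioned limit theorems for products of random matrices}, Probab. Theory Related Fields \textbf{168} (2017).

\bibitem{Krengel} U.~Krengel, \emph{Ergodic Theorems}, de Gruyter, Berlin, 1985.

\bibitem{Ledoux} M.~Ledoux, \emph{The Concentration of Measure Phenomenon}, Amer. Math. Soc., Providence, 2001.

\bibitem{MRV} T.~Madaule, R.~Rhodes and V.~Vargas, \emph{Glassy phase and freezing of log-correlated Gaussian potentials}, Ann. Appl. Probab. \textbf{26} (2016).

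\bibitem{MW} M.~Maxwell and M.~Woodroofe, \emph{Central limit theorems for additive functionals of Markov chains}, Ann. Probab. \textbf{28} (2000).

\bibitem{MVV} K.~Mulmuley, U.~V.~Vazirani and V.~V.~Vazirani, \emph{Matching is as easy as matrix inversion}, Combinatorica \textbf{7} (1987).

\bibitem{PU} M.~Peligrad and S.~Utev, \emph{A new maximal inequality and invariance principle for stationary sequences}, Ann. Probab. \textbf{33} (2005), 798--815.

\end{thebibliography}
\end{document}
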